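\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
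\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Qcoh}{\operatorname{Qcoh}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\irs}[1]{\sqrt[\infty]{#1}}

\begin{document}

\title[Logarithmic McKay and simplicial log structures]{The logarithmic derived McKay correspondence holds exactly for simplicial log structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a quasi-compact log flat algebraic stack over a commutative ring. We prove that the infinite root stack and the reduced valuativization of $X$ have equivalent categories of perfect complexes, linearly over $X$, if and only if the log structure is simplicial. The same holds with the reduced valuativization replaced by the limit of all log blow-ups of all root stacks. This determines the exact range of a theorem stated by Scherotzke, Sibilla and Talpo for locally free log structures in characteristic zero, and repairs a gap in its proof.
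\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A log scheme can be modified along its boundary by extracting roots or by blowing up. The logarithmic derived McKay correspondence of Scherotzke, Sibilla and Talpo \cite{SST} asserts that, for locally free log structures in characteristic zero, the two processes lead in the limit to the same derived category. In this paper we find the necessary and sufficient condition for this to happen, over any base ring. We also show that performing both processes at once produces the same category again. Applications to parabolic sheaves and to degenerations follow the main statement.

\subsection{The correspondence and its range}

\subsubsection*{\textbf{Three limits}}
Let $X$ be a fine saturated log algebraic stack over a commutative ring $k$. A \emph{parameter} on $X$ is a global section $t$ of $\Mb_X$ that lies in the interior of every stalk. One should think of the equation of the special fiber in a degeneration. Let $X_n\to X$ be the stack obtained by extracting an $n$-th root of $t$, let $\sqrt[n]{X}$ be the $n$-th root stack, and denote log blow-ups by a subscript $\cI$. We consider the pro-stacks
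$$
\irs{X}=\varprojlim_n\sqrt[n]{X},\qquad
X_\infty^\val=\varprojlim_{n,\cI}\,(X_n)_\cI,\qquad
\irs{X}^\val=\varprojlim_{n,\cI}\,(\sqrt[n]{X})_\cI .
$$
The first is the infinite root stack of \cite{TV}, and the second is the reduced valuativization of \cite{SST}. The third dominates both, and is proposed in \cite[\S2.4]{SST} as a geometric counterpart of the full log \'etale site. As in \cite{SST}, the category $\Perf$ of a pro-stack is the colimit of the categories $\Perf$ of its terms.

\subsubsection*{\textbf{The main theorem}}
We call $X$ \emph{simplicial} if every stalk of $\Mb_X$ spans a simplicial cone. A quasi-compact simplicial $X$ always has a parameter. An equivalence is \emph{$X$-linear} if it is linear over $\Perf(X)$ and is defined compatibly after every base change $U\to X$; see Section \ref{sec:cat}.

\begin{mainthm}[Theorems \ref{thm:main} and \ref{thm:converse}]\label{A}
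Let $X$ be a quasi-compact fine saturated log algebraic stack, log flat over a commutative ring $k$, with a parameter $t$. The following are equivalent.
\begin{enumerate}
\item $X$ is simplicial.
\item There is an $X$-linear equivalence $\Perf(\irs{X})\simeq\Perf(X_\infty^\val)$.
\item There is an $X$-linear equivalence $\Perf(\irs{X})\simeq\Perf(\irs{X}^\val)$.
\end{enumerate}
When these hold, the equivalences can be chosen to preserve the structure sheaf and to be colimits of equivalences between terms of the inverse systems.
\end{mainthm}

The main theorem of \cite{SST} is the equivalence in (2) when $k$ is an algebraically closed field of characteristic zero, $X$ has affine stabilizers, the stalks of $\Mb_X$ are free, and $t$ is the sum of their generators.

Two complements show that the hypotheses of Theorem \ref{A} are the right ones. For a non-simplicial affine toric variety the categories are not even equivalent as abstract triangulated categories (Proposition \ref{prop:abstract}). Log flatness cannot be dropped, unless the stacks in the inverse systems are given derived structures (Section \ref{sec:nonflat}).

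\subsubsection*{\textbf{Method and earlier work}}
The equivalence in \cite{SST} is defined as a colimit of pull-push functors modeled on those of Kawamata \cite{Ka}. These functors do not in fact commute with the transition maps (Example \ref{ex:gap}). We therefore construct different ones, and our proof of Theorem \ref{A} does not use the results of \cite{SST}.

At a fixed level of roots, a crepant toric wall-crossing induces a derived equivalence \cite{Ka, CIJS}. It can be realized by a \emph{window}, that is, a set of line bundles generating both sides \cite{Se, HL, BFK}. The usual window is an interval of weights, which shrinks to a point as more roots are taken. We replace it by the zero set of one piecewise linear function, which serves at all levels simultaneously. At each level our window is the boundary of an upper set of weights. Sets of this shape were used by Tomonaga \cite{To1, To2} to classify toric tilting bundles and non-commutative crepant resolutions. What matters here is the independence of the level, which allows us to compose infinitely many wall-crossings.

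\begin{example}\label{ex:a2}
Let $X=\bA^2$ with boundary $D_1+D_2$. Let $X'$ be its blow-up at the origin, with strict transforms $D_1',D_2'$ and exceptional curve $E$. The wall-crossing equivalence $\Perf(\irs{X})\simeq\Perf(\irs{X'})$ is given on line bundles by
$$
\cO(pD_1+qD_2)\longmapsto\cO\big(pD'_1+qD'_2+(p+q+\|p-q\|)E\big),\qquad p,q\in\bQ,
$$
where $\|\cdot\|$ is the distance to the nearest integer. It agrees with pullback on complexes that come from $X$. In general, each of our wall-crossings acts as pullback on everything defined at the previous stage, and this is why the infinite composition converges.
\end{example}

\subsection{Excision for parabolic sheaves}
The two valuative categories can be computed by a root stack even when $X$ is not simplicial. Every $X$ as in Theorem \ref{A} has a simplicial log blow-up.

\begin{mainthm}[Theorem \ref{thm:main}, Corollary \ref{cor:excision}]\label{B}
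Let $X$ be as in Theorem \ref{A}, and let $X'\to X$ be a log blow-up with $X'$ simplicial. There are $X$-linear equivalences
$$
\Perf(\irs{X'})\simeq\Perf(X_\infty^\val)\simeq\Perf(\irs{X}^\val).
$$
These categories are $X$-linearly equivalent to $\Perf(\irs{X})$ if and only if $X$ is simplicial.
\end{mainthm}

In particular, the derived category of parabolic sheaves with rational weights is invariant under log blow-ups between simplicial toroidal varieties. For smooth varieties with normal crossings boundary this is the statement of \cite[Theorem B]{SST}, whose authors ask how far the hypotheses can be relaxed. Simplicial log structures appear in their later work \cite{SST2} on semi-orthogonal decompositions, where they are handled, as here, by passing to a locally free root stack. Vaintrob \cite{Va} proved a derived invariance theorem for a different, large category attached to a toroidal compactification. Coherent sheaves on the system of all log alterations are studied in \cite{DHKMS}.

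\subsection{Fibers of degenerations}
Our equivalences commute with base change, so they pass to fibers. The next result extends \cite[Theorem C]{SST}, which concerns log smooth semistable families.

\begin{mainthm}[Theorem \ref{thm:fibers}]\label{C}
Let $X\to S$ be a vertical log flat morphism, where $X$ is quasi-compact and simplicial, and $S$ is log flat over $k$ with log structure of rank at most one. For every geometric point $\xi$ of $\irs{S}$ there are equivalences
$$
\Perf((\irs{X})_\xi)\simeq\Perf((X_\infty^\val)_\xi)\simeq\Perf((\irs{X}^\val)_\xi).
$$
\end{mainthm}

\subsection{Remaining questions}
The construction of the equivalences involves choices, and we do not study how the result depends on them. Outside the affine toric case, we also do not exclude equivalences for non-simplicial $X$ that fail to be $X$-linear.

\subsection*{Notations and conventions}
The ring $k$ has the trivial log structure. Log structures on algebraic stacks, log blow-ups and fiber products of log stacks are fine and saturated. Functors between categories of complexes are derived, and dg-categories are considered up to Morita equivalence. Polytopes, subdivisions and piecewise linear functions are rational. We often identify a simplex with its set of vertices.

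\section{Preliminaries}

\subsection{Log stacks and root stacks}
For a sharp fine saturated monoid $P$, put $\cA_P=[\Spec k[P]/\Spec k[P^\gp]]$. Each $m\in P^\gp$ defines a line bundle $\cO(m)$, and these generate $\Qcoh(\cA_P)$ under shifts and colimits. For a finite set $V$ we write $\cA^V=\cA_{\bN^V}=[\bA^V/\bG_m^V]$. A geometric point $x$ of a log algebraic stack $X$ has a smooth neighborhood with a strict map to $\cA_P$, where $P=\Mb_{X,x}$. We call this a \emph{chart at $x$}. The stack $X$ is log flat over $k$ exactly when its charts are flat \cite{Ol}.

Let $\sigma_x=\Hom(\Mb_{X,x},\bR_{\geq0})$. A section $t$ of $\Mb_X$ is a parameter when it is positive on each $\sigma_x\setminus\{0\}$. It then defines polytopes
$$
\Delta_x=\sigma_x\cap\{t=1\}.
$$
We view elements of $\Mb^\gp_{X,x}$ as affine functions on $\Delta_x$, so that $t$ is the constant $1$. If $X$ is locally free, the sum of the generators is the \emph{canonical} parameter. If $X$ is simplicial and quasi-compact, a parameter is given by a suitable multiple of the function equal to $1$ on the primitive generators of the rays of each $\sigma_x$.

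As functors on fine saturated log schemes $Y$, the stacks of the introduction are subfunctors of $X$. A map $Y\to X$ lifts
\begin{itemize}
\item to $\sqrt[n]{X}$ if all local sections of $\Mb_X$ become divisible by $n$ in $\Mb_Y$ \cite{BV};
\item to $X_n$ if $t$ becomes divisible by $n$;
\item to $X_\cI$ if the coherent ideal $\cI$ becomes locally principal \cite{Ni}.
\end{itemize}
Maps over $X$ between such subfunctors are unique when they exist. Hence two inverse systems of them are isomorphic as pro-stacks as soon as each term of either is dominated by a term of the other.

\subsection{Subdivisions and log blow-ups}\label{sec:subdiv}
Let $X$ be quasi-compact with a parameter. A \emph{subdivision} $T$ of $X$ is a family of polyhedral subdivisions $T_x$ of the polytopes $\Delta_x$ that is locally induced from charts. This means that, on some chart at $x$, each $T_y$ is the restriction of $T_x$ to the face $\Delta_y$. Piecewise linear functions on $X$ are defined in the same way. By quasi-compactness, such data involve only finitely many polytopes up to isomorphism.

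A refinement $T'$ of $T$ is \emph{projective over $T$} if there is a piecewise linear function that is concave on each cell of $T$, with the cells of $T'$ as its domains of linearity there. This relation is transitive: add a small multiple of the second function to the first. We say that $T$ is \emph{projective} if it is so over the trivial subdivision.

Log blow-ups of $X$ correspond to projective subdivisions. An ideal $\cI$ gives the function $\min_{m\in\cI}m$. Conversely, a concave function $\varphi$ can be made non-negative and integral by adding a constant and rescaling, and it then gives the coherent ideal $\{m:m\geq\varphi\}$. The blow-up is simplicial exactly when the subdivision is a triangulation.

The barycentric subdivision of any $T$ is a triangulation. It is reached in steps indexed by decreasing $j\geq1$, where step $j$ is the star subdivision at the barycenters of all $j$-dimensional cells of $T$. Each cell present before this step contains at most one of these barycenters. The function equal to $1$ at the new vertices and $0$ at the old ones shows that each step is projective. In particular $X$ has a simplicial log blow-up.

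\subsection{Toric stacks}\label{sec:toric}
Let $K$ be a simplicial complex with vertices in a finite set $W$, and let $s_w$ be the coordinates of $\bA^W$. Denote by $\cA_K\subseteq\cA^W$ the open substack where $\{w:s_w=0\}$ is a simplex of $K$, possibly empty.

Suppose that $W$ consists of rational points of the polytope of a monoid $P$ with a parameter. A positive integer $N$ is a \emph{level} if $m(w)\in\frac1N\bZ$ for all $m\in P$ and $w\in W$. We write $\cA_{K,N}$ for $\cA_K$ with its monoid $\bN^W$ renamed $\frac1N\bN^W$. It carries a line bundle $\cO(f)$ for each function $f\colon W\to\frac1N\bZ$, and $s_w$ is a section of $\cO(\frac1N1_w)$. Here $1_I$ is the indicator function of a subset $I$. Evaluation $m\mapsto m|_W$ defines a map $\cA_{K,N}\to(\cA_P)_N$. For $N\mid N'$ there is a root map $\cA_{K,N'}\to\cA_{K,N}$, which pulls $\cO(f)$ back to $\cO(f)$.

Let $T$ be a triangulation of $X$ and $N$ a level of its vertices. The pullbacks of the stacks $\cA_{T_x,N}$ along charts glue to a stack $X_{T,N}\to X_N$. Indeed, they represent the subfunctor of those $Y\to X$ for which each map of stalks $\Mb_{X,x}\to\Mb_{Y,y}$ factors through $\frac1N\bN^\tau$ for some simplex $\tau$ of $T_x$.

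Let $\Lambda_\tau\subseteq\bQ^\tau$ be the image of $\Mb^\gp_{X,x}$. We call $T$ \emph{unimodular at level $N$} if
\begin{equation}\label{eq:unimod}
\Lambda_\tau+\tfrac1N\bZ\cdot1=\tfrac1N\bZ^\tau\qquad\text{for all simplices }\tau.
\end{equation}
The following facts are read off from the local models.
\begin{enumerate}
\item[(a)] The stack $Z=X_{T,N}$ is locally free with canonical parameter $t/N$, and is log flat if $X$ is. We have $\sqrt[l]{Z}=X_{T,Nl}$. A triangulation $T'$ refining $T$ induces a triangulation of $Z$, and $Z_{T',l}=X_{T',Nl}$ for every level $l$ of the latter.
\item[(b)] If $T$ corresponds to a log blow-up $X'$, then $\varprojlim_NX_{T,N}\simeq\irs{X'}$.
\item[(c)] If $T$ is projective and unimodular at level $N$, then $X_{T,N}$ is a log blow-up of $X_N$.
\end{enumerate}

\subsection{Two theorems on triangulations}
Let $W$ be a finite subset of a polytope $\Delta$, containing its vertices. Let $A\sqcup B\subseteq W$ be a minimal affinely dependent set, with relation
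\begin{equation}\label{eq:circuit}
\sum_{a\in A}\lambda_a\,a=\sum_{b\in B}\lambda_b\,b,\qquad \lambda_a,\lambda_b>0,\qquad \sum_{a\in A}\lambda_a=\sum_{b\in B}\lambda_b=1.
\end{equation}
Two triangulations $T,T'$ of $\Delta$ with vertices in $W$ differ by a \emph{flip} along $(A,B)$ if there is a simplicial complex $\Gamma\ni\emptyset$ with vertices in $W\setminus(A\cup B)$ such that:
\begin{itemize}
\item the simplices of $T$ containing $A$ are the sets $A\cup\beta\cup\gamma$ with $\beta\subsetneq B$ and $\gamma\in\Gamma$;
\item $T'$ is obtained by replacing these with the sets $\alpha\cup B\cup\gamma$ with $\alpha\subsetneq A$ and $\gamma\in\Gamma$.
\end{itemize}
The star subdivision at a new vertex $w$ is the case $B=\{w\}$.

\begin{theorem}[{\cite[Chapter 7, Theorems 1.7 and 2.10]{GKZ}}]\label{thm:gkz}
Any two projective triangulations of $\Delta$ with vertices in $W$ are joined by a finite sequence of flips between triangulations with vertices in $W$.
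\end{theorem}

\begin{theorem}[{\cite[Chapter III, Theorem 4.1]{KKMS}}]\label{thm:kkms}
Let $\Sigma$ be a finite polyhedral complex. Suppose each cell $\rho$ carries a full lattice $\Lambda_\rho\ni1$ of rational affine functions, which restricts onto the lattice of each face. For every $n$ there are a multiple $N$ of $n$ and a triangulation, projective over $\Sigma$, that is unimodular at level $N$.
\end{theorem}

The cited theorem concerns dilations of complexes of lattice polytopes. To get this form, apply it to the lattices $n'\Lambda_\rho+\bZ$ for a sufficiently divisible multiple $n'$ of $n$.

\subsection{Linear functors and categories of sheaves}\label{sec:cat}
Let $Y$ and $Y'$ be stacks over a stack $S$. For a derived stack $U\to S$, let $Y|_U$ be the derived base change. An \emph{$S$-linear functor} $F\colon\Perf(Y)\to\Perf(Y')$ is a family of $\Perf(U)$-linear functors
$$
F_U\colon\Perf(Y|_U)\to\Perf(Y'|_U),
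$$
natural in $U$. It is an equivalence if every $F_U$ is. We use the same definition for pro-stacks, with $\Perf(Y|_U)$ the colimit over the terms of $Y$.

Pullback along an $S$-morphism is $S$-linear. Given $S\to S'$, an $S$-linear functor is also $S'$-linear. If $F$ is $S$-linear and $F(\cO)\simeq\cO$, then linearity gives an $S$-linear isomorphism
\begin{equation}\label{eq:unit}
F\circ p^*\simeq p'^*,
\end{equation}
where $p\colon Y\to S$ and $p'\colon Y'\to S$ are the structure maps.

We will use that $\Perf$ satisfies smooth descent. We will also use that, on the quotient of a quasi-compact quasi-affine derived scheme by a split torus, $\Perf$ is the thick subcategory generated by the line bundles attached to characters. Indeed, on such a stack perfect complexes are compact and these line bundles generate $\Qcoh$.

\section{Setup and statement of the main results}

\begin{assumption}
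Unless we say otherwise, $X$ is a quasi-compact log algebraic stack, log flat over $k$, with a parameter $t$.
\end{assumption}

We write $\pi$ for transition maps in inverse systems.

\begin{definition}
A \emph{levelwise equivalence} between pro-stacks $Y$ and $Y'$ over $\varprojlim X_n$ consists of:
\begin{itemize}
\item a sequence $N_1\mid N_2\mid\cdots$, cofinal for divisibility, and presentations $Y\simeq\varprojlim Y_i$ and $Y'\simeq\varprojlim Y'_i$ by towers lying over the tower $(X_{N_i})$;
\item $X_{N_i}$-linear equivalences $F_i\colon\Perf(Y_i)\to\Perf(Y_i')$ with $F_i(\cO)\simeq\cO$;
\item $X_{N_i}$-linear isomorphisms $F_{i+1}\circ\pi^*\simeq\pi^*\circ F_i$.
\end{itemize}
\end{definition}

A map between sequential diagrams requires no coherence data beyond these squares. A levelwise equivalence therefore induces an $X$-linear equivalence $\Perf(Y)\simeq\Perf(Y')$.

\begin{theorem}\label{thm:main}
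Let $X'\to X$ be a log blow-up with $X'$ simplicial. There are levelwise equivalences between $\irs{X'}$ and $X_\infty^\val$, and between $\irs{X'}$ and $\irs{X}^\val$.
\end{theorem}

\begin{theorem}\label{thm:converse}
If $X$ is not simplicial, then $\Perf(\irs{X})$ is $X$-linearly equivalent neither to $\Perf(X_\infty^\val)$ nor to $\Perf(\irs{X}^\val)$.
\end{theorem}

Theorem \ref{A} follows, taking $X'=X$ in the simplicial case. Theorem \ref{thm:main} is proved in Sections \ref{sec:local} and \ref{sec:global}, and Theorem \ref{thm:converse} in Section \ref{sec:converse}. We first explain why new functors are needed, even in the locally free case.

\begin{example}\label{ex:gap}
Let $X=\Spec k[x,y]$ with its toric log structure. For a log blow-up $(X_n)_\cI$, the functor $\Phi_{n,\cI}\colon\Perf((X_n)_\cI)\to\Perf(\sqrt[n]{X})$ of \cite{SST} is pull-push through the fine saturated fiber product over $X_n$. That fiber product is a toric modification of $\sqrt[n]{X}$.

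Suppose $(X_n)_\cI$ dominates the blow-up of the origin, and let $L$ be the invertible ideal generated by $x$ and $y$. Then $\Phi_{n,\cI}(L)$ is the integral closure of $(x,y)$ in $k[x^{1/n},y^{1/n}]$. This is $(x^{1/n},y^{1/n})^n$, which needs exactly $n+1$ generators at the origin. Pullback to a higher root stack is flat and does not change that number. So $\pi^*\Phi_{n,\cI}(L)\not\simeq\Phi_{n',\cI'}(\pi^*L)$ whenever $n'$ is a proper multiple of $n$.

Thus the compatibility stated in \cite[Proposition 3.7]{SST} fails on every cofinal subsystem. Its proof treats as normal an ordinary fiber product that need not be normal.
\end{example}

\subsection*{Parabolic sheaves on simplicial toroidal varieties}
The two theorems give the following at once, since $\Perf(\irs{X'})\simeq\Perf(X^\val_\infty)$.

\begin{corollary}\label{cor:excision}
Let $X'\to X$ be a log blow-up with $X'$ simplicial. There is an $X$-linear equivalence $\Perf(\irs{X})\simeq\Perf(\irs{X'})$ if and only if $X$ is simplicial. \qed
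\end{corollary}

Suppose that $X$ is a simplicial log smooth variety over a field of characteristic zero, and let $T$ be its trivial triangulation. The stacks $X_{T,N}$ are smooth, with flat transition maps. So $\Perf(\irs{X})$ is the bounded derived category of $\varinjlim_N\Coh(X_{T,N})$, which is the category of finitely presented parabolic sheaves with rational weights (see \cite[Proposition 6.1, Theorem 7.3]{TV} and \cite[\S2.6]{SST}). By the corollary, this derived category is unchanged by simplicial log blow-ups.

\medskip
The proof of Theorem \ref{thm:main} is organized around the following notion.

\begin{definition}\label{def:family}
Let $T,T'$ be triangulations of $X$ with a common level $N_0$. A \emph{compatible family from $T$ to $T'$ over $X$, starting at $N_0$,} consists of $X_N$-linear equivalences
$$
G_N\colon\Perf(X_{T,N})\to\Perf(X_{T',N}),\qquad N_0\mid N,
$$
such that $G_N(\cO)\simeq\cO$, and $G_{N'}\circ\pi^*\simeq\pi^*\circ G_N$ as $X_N$-linear functors whenever $N\mid N'$.
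\end{definition}

Compatible families can be composed, and pulled back along strict flat maps. If $Z=X_{T,n}$ and $T'$ refines $T$, then a compatible family over $Z$ starting at $l$ is also one over $X$ starting at $nl$. This follows from \S\ref{sec:toric}(a), using the maps $Z_N\to X_{nN}$.

\section{The local case}\label{sec:local}

In this section the base is $\cA^V$ with its canonical parameter. Its polytope is the standard simplex $\Delta^V\subseteq\bR^V$. Put $\cB_N=(\cA^V)_N$. Then $\cB_N=\cA_Q$, where $Q$ consists of the functions in
$$
M_N=\bZ^V+\tfrac1N\bZ\cdot1
$$
that are non-negative on $\Delta^V$.

Fix triangulations $T,T'$ of $\Delta^V$ with vertices in $W$ that differ by a flip along $(A,B)$, and a level $N$ of $W$. Consider the simplicial complex
$$
K=T\cup T'\cup\{A\cup B\cup\gamma:\gamma\in\Gamma\},
$$
and put $\cK_N=\cA_{K,N}$. The simplices of $K$ not containing $A$ form $T'$, and those not containing $B$ form $T$. So we have open substacks
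$$
\cA_{T',N}=\cK_N\setminus\{s_a=0\text{ for all }a\in A\},\qquad
\cA_{T,N}=\cK_N\setminus\{s_b=0\text{ for all }b\in B\}.
$$
Both removed loci lie in the open substack $\cA^A\times\cA^B\times\cA_\Gamma$ of $\cK_N$.

\subsection{A window for all levels}
For $f\colon W\to\bQ$, define
\begin{align*}
\delta(f)&=\min_{m\in\bZ^V}\Big(\max_{a\in A}\,(f-m)(a)-\min_{b\in B}\,(f-m)(b)\Big),\\
\ell(f)&=\sum_{a\in A}\lambda_af(a)-\sum_{b\in B}\lambda_bf(b).
\end{align*}
Neither formula involves $N$, and both depend only on the restriction of $f$ to $A\cup B$.

\begin{lemma}\label{lem:delta}
On $\frac1N\bZ^W$ the function $\delta$ is well defined, takes values in $\frac1N\bZ$, and has the following properties.
\begin{enumerate}
\item $\delta(0)=0$, and $\delta(f+m)=\delta(f)$ for $m\in M_N$.
\item $\delta$ is non-decreasing in each $f(a)$ and non-increasing in each $f(b)$. Moreover, $\delta(f+c1_A)=\delta(f)+c$ and $\delta(f+c1_B)=\delta(f)-c$.
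\item $\delta-\ell$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:circuit}, $\ell$ vanishes on affine functions. So the expression being minimized is at least $\ell(f-m)=\ell(f)$. It lies in $\frac1N\bZ$, hence the minimum is attained. For $f=0$ the lower bound $0$ is attained at $m=0$. The rest of (1) and (2) is immediate from the formula.

The function $\delta-\ell$ is invariant under translation by $\bZ^V$ and by $1_A$. Since $A\cup B$ is minimally dependent, the restrictions of the elements of $\bZ^V$ span the hyperplane $\ker\ell\subseteq\bQ^{A\cup B}$. Also $\ell(1_A)=1$. So these translations generate a subgroup of finite index in $\frac1N\bZ^{A\cup B}$, and $\delta-\ell$ takes finitely many values.
\end{proof}

For a derived affine scheme $U\to\cB_N$, define the \emph{window}
$$
\cW_N(U)\subseteq\Perf(\cK_N|_U)
$$
as the thick subcategory generated by the $\cO(f)$ with $f\in\frac1N\bZ^W$ and $\delta(f)=0$. It contains $\cO$. It is a $\Perf(U)$-submodule, because $\cO_U$ generates $\Perf(U)$.

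\begin{proposition}\label{prop:window}
Restriction gives equivalences
$$
\Perf(\cA_{T,N}|_U)\xleftarrow{\ \sim\ }\cW_N(U)\xrightarrow{\ \sim\ }\Perf(\cA_{T',N}|_U).
$$
\end{proposition}

\begin{proof}
We treat $T'$. The argument for $T$ is the same, with $A$ and $B$ exchanged and $\delta,\ell$ replaced by $-\delta,-\ell$. Let $S\subseteq\cK_N$ be the common zero locus of the $s_a$ for $a\in A$.

\textbf{First step.} Suppose $\delta(f)=\delta(g)=0$. We claim that the local cohomology $R\Gamma_S(\cK_N,\cO(g-f))$ vanishes.

It can be computed on $\cA^A\times\cA^B\times\cA_\Gamma$, where the K\"unneth formula expresses it as a tensor product. The factor for $a\in A$ is the part of degree $N(g-f)(a)$ of $(k[s^{\pm1}]/k[s])[-1]$. The factor for $b\in B$ is the part of degree $N(g-f)(b)$ of $k[s]$. If all these factors are non-zero, then $g\leq f-\frac1N$ on $A$ and $g\geq f$ on $B$. Lemma \ref{lem:delta}(2) then gives $\delta(g)\leq\delta(f)-\frac1N$, a contradiction.

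\textbf{Second step.} We prove full faithfulness. The map $u\colon U\to\cB_N$ is affine, since $\cB_N$ has affine diagonal. Let $q\colon\cK_N\to\cB_N$ be the projection. For $f,g$ as above, the restriction map on $\Hom(\cO(f),\cO(g))$ has fiber
$$
R\Gamma_S(\cK_N,\cO(g-f)\otimes q^*E),\qquad E=u_*\cO_U.
$$
As a functor of $E\in\Qcoh(\cB_N)$, this commutes with colimits, being the degree zero part of a finite \v{C}ech complex. It vanishes on the generators $\cO(m)$, $m\in M_N$, by the first step, because $\delta(g+m)=0$. So it vanishes identically. Restriction is thus fully faithful on the generators of $\cW_N(U)$, and hence on $\cW_N(U)$.

\textbf{Third step.} The essential image $\mathcal{E}$ is a thick subcategory. The stack $\cA_{T',N}|_U$ is affine over $\cA_{T',N}$, so by \S\ref{sec:cat} it suffices to show that $\mathcal{E}$ contains every $\cO(f)$.

The sections $s_a$ have no common zero on $\cA_{T',N}$, so their Koszul complex is acyclic. Twisting it, we see that for either sign, $\cO(f)$ lies in the thick subcategory generated by the bundles
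$$
\cO(f\pm\tfrac1N1_I),\qquad\emptyset\neq I\subseteq A.
$$
If $\delta(f)>0$, take the minus sign. Each $f'=f-\frac1N1_I$ satisfies $\delta(f')\geq\delta(f)-\frac1N\geq0$ and $\ell(f')<\ell(f)$. On the set $\{\delta\geq0\}$, the function $\ell$ takes values in a discrete subgroup of $\bQ$, and is bounded below by Lemma \ref{lem:delta}(3). By induction on $\ell$, all $\cO(f)$ with $\delta(f)\geq0$ lie in $\mathcal{E}$.

If $\delta(f)<0$, take the plus sign. Then $\delta(f')\leq0$ and $\ell(f')>\ell(f)$, and descending induction on $\ell$ finishes the proof.
\end{proof}

\subsection{Conclusion in the local case}\label{sec:localconc}
For an arbitrary derived stack $U\to\cB_N$, let $\cW_N(U)$ consist of the complexes whose pullback to every derived affine scheme over $U$ lies in the window. Taking the limit over these affine schemes, we see that Proposition \ref{prop:window} holds for $U$. In particular $\cW_N$ satisfies smooth descent, so membership in it can be checked smooth locally on $U$.

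\begin{corollary}\label{cor:local}
Let $T$ be a projective triangulation of $\Delta^V$ of level $N_0$. There is a compatible family over $\cA^V$ from the trivial triangulation to $T$, starting at $N_0$.
\end{corollary}

\begin{proof}
Let $W$ be the set of vertices of $T$. By Theorem \ref{thm:gkz}, it is enough to treat one flip with vertices in $W$. For each multiple $N$ of $N_0$, Proposition \ref{prop:window} gives a $\cB_N$-linear equivalence that preserves $\cO$. The root map $\cK_{N'}\to\cK_N$ is compatible with the two open immersions and pulls $\cO(f)$ back to $\cO(f)$. Since $\delta$ is independent of the level, pullback along it sends $\cW_N$ into $\cW_{N'}$. This gives the isomorphisms required in Definition \ref{def:family}.
\end{proof}

For the subdivision of a segment at its midpoint, with $f$ equal to $p,q$ at the ends and $r$ in the middle, one finds $2\delta(f)=p+q+\|p-q\|-2r$. This is the formula of Example \ref{ex:a2}.

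\section{From local to global}\label{sec:global}

The complex formed by the polytopes $\Delta_x$ may have monodromy, and an arbitrary sequence of flips will not respect it. We remove the monodromy by barycentric subdivisions, for which the windows are canonical and glue. After that, everything is pulled back from a single simplex.

\subsection{Removing monodromy}

\begin{lemma}\label{lem:bary}
There is a compatible family over $X$, starting at some level, from any triangulation to its barycentric subdivision.
\end{lemma}

\begin{proof}
By \S\ref{sec:subdiv}, it suffices to treat a refinement $T'$ of a triangulation $T$ that is, on each simplex of $T$, either trivial or a single star subdivision. Let $Z=X_{T,n}$ for a level $n$ of $T$, and let $N$ be a level of $T'$ as a triangulation of $Z$.

On a chart of $Z$ with target $\cA^V$, the triangulation $T'$ is either trivial or the star subdivision at an interior point $w$ of a face $A\subseteq V$. In the second case Section \ref{sec:local} provides a stack $\cK_N$ and a window, with $B=\{w\}$ and $K$ the full simplex on $V\cup\{w\}$. In the first case, let $K$ be the full simplex on $V$ and let the window be the whole category.

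These data are functorial for bijections of $V$ that respect $T'$. They are also compatible with restriction to a face $V'\subseteq V$, as we now check. The preimage of $\cA^{V'}$ in $\cK_N$ is the stack attached to the simplices of $K$ that lie in $\Delta^{V'}$, and $\cO(f)$ restricts to the bundle attached to the restriction of $f$. If $A\subseteq V'$, then $\delta$ is the same whether computed with $\bZ^V$ or with $\bZ^{V'}$, so the windows agree. If $A\not\subseteq V'$, then both open immersions are isomorphisms over $\cA^{V'}$, and there the window is the whole category by Proposition \ref{prop:window}.

Near any point, two charts agree after restriction to faces and a unique bijection. So the pullbacks of the stacks $\cK_N$ glue to a stack over $Z_N$ containing $\sqrt[N]{Z}$ and $Z_{T',N}$ as open substacks. The windows glue to a subsheaf of categories. Its two restriction functors are equivalences locally, and hence globally by descent. The remaining conditions are checked as in Corollary \ref{cor:local}, since membership in a window is local.
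\end{proof}

\begin{definition}
A triangulation $T$ of $X$ is \emph{labelled} by a finite simplicial complex $\Sigma$ if we are given maps from the vertices of each $T_x$ to those of $\Sigma$, locally induced from charts, such that:
\begin{itemize}
\item each simplex $\tau$ of $T_x$ maps bijectively to a simplex $\rho$ of $\Sigma$, and every $\rho$ arises in this way;
\item the lattice $\Lambda_\tau$, viewed in $\bQ^\rho$, depends only on $\rho$. We denote it by $\Lambda_\rho$.
\end{itemize}
\end{definition}

The lattices $\Lambda_\rho$ satisfy the hypotheses of Theorem \ref{thm:kkms}. A triangulation $\Sigma'$ refining $\Sigma$ induces a refinement $T'$ of $T$, labelled by $\Sigma'$. If $\Sigma'$ is projective over $\Sigma$, then $T'$ is projective over $T$.

\begin{lemma}\label{lem:label}
The second barycentric subdivision of a triangulation $T$ can be labelled.
\end{lemma}

\begin{proof}
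Number each vertex of the first barycentric subdivision by the dimension of the simplex of $T$ of which it is the barycenter. The vertices of a simplex $\tau$ of this subdivision have distinct numbers, forming a set $J$. Call the pair $(J,\Lambda_\tau\subseteq\bQ^J)$ the \emph{type} of $\tau$. The type does not change when we pass from $x$ to a nearby point $y$ with $\tau\subseteq\Delta_y$, because $\Mb_{X,x}^\gp\to\Mb_{X,y}^\gp$ is surjective. There are finitely many types.

In the second subdivision, label the barycenter of $\tau$ by the type of $\tau$, and let $\Sigma$ consist of the sets of labels of simplices. A simplex is a chain $\tau_0\subsetneq\dots\subsetneq\tau_j$, and its labels are distinct. They determine $\Lambda_{\tau_j}$ and the position of each $\tau_i$ in $\tau_j$. Hence they determine the lattice of the simplex.
\end{proof}

\begin{lemma}\label{lem:step}
Let $T$ be labelled by $\Sigma$, and let $n$ be a level of $T$. Let $\Sigma'$ be a triangulation projective over $\Sigma$, inducing $T'$. Let $l$ be a common denominator for the barycentric coordinates in $\Sigma$ of the vertices of $\Sigma'$. Then there is a compatible family from $T$ to $T'$ over $Z=X_{T,n}$, starting at $l$.
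\end{lemma}

\begin{proof}
Let $V$ and $W$ be the sets of vertices of $\Sigma$ and $\Sigma'$, and realize $\Sigma$ as a union of faces of $\Delta^V$. The labels define a strict flat map $Z\to\cA_\Sigma\subseteq\cA^V$.

Choose a function $\varphi$ showing that $\Sigma'$ is projective over $\Sigma$. Consider the smallest concave function on $\Delta^V$ that is at least $\varphi$ on $W$. It agrees with $\varphi$ on each face belonging to $\Sigma$. After a small generic perturbation of the values on $W$, its domains of linearity form a projective triangulation of $\Delta^V$ with vertices in $W$, which still restricts to $\Sigma'$. This triangulation has level $l$. Apply Corollary \ref{cor:local} to it, and pull back to $Z$.
\end{proof}

\subsection{Construction of the cofinal systems}\label{sec:cofinal}
Let $T$ be the projective triangulation of $X$ corresponding to the blow-up $X'$ of Theorem \ref{thm:main}. Let $T_0$ be its second barycentric subdivision, labelled by a complex $\Sigma_0\subseteq\Delta^V$. Enumerate the rational linear forms on $\bR^V$ as $h_1,h_2,\dots$, and set $n_0=1$.

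Given $\Sigma_{i-1}$ and $n_{i-1}$, cut $\Sigma_{i-1}$ along $h_i=0$. This refinement is projective, by the function $-|h_i|$. Theorem \ref{thm:kkms} gives a further projective refinement $\Sigma_i$ that is unimodular at a level $n_i$ divisible by $i\,n_{i-1}$. Let $T_i$ be the induced triangulation of $X$. It is projective, by transitivity. Put $n_i'=i!\,n_i$.

\begin{proposition}\label{prop:cofinal}
There are isomorphisms of pro-stacks
$$
X_\infty^\val\simeq\varprojlim_{i\geq1}X_{T_i,n_i},\qquad
\irs{X}^\val\simeq\varprojlim_{i\geq1}X_{T_i,n'_i}.
$$
Moreover, for $i\geq1$, the integers $n_{i+1}/n_i$ and $n'_{i+1}/n'_i$ are common denominators for the barycentric coordinates in $\Sigma_i$ of the vertices of $\Sigma_{i+1}$.
\end{proposition}

\begin{proof}
Let $\lambda$ be a barycentric coordinate on a simplex $\rho$ of $\Sigma_i$. By \eqref{eq:unimod}, the function $\lambda/n_i$ belongs to $\Lambda_\rho+\frac1{n_i}\bZ\cdot 1$. So it takes values in $\frac1{n_{i+1}}\bZ$ at the vertices of $\Sigma_{i+1}$ in $\rho$. This proves the last assertion, and by \S\ref{sec:toric}(a) it shows that the transition maps exist.

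The stack $X_{T_i,n_i}$ is a log blow-up of $X_{n_i}$, by \S\ref{sec:toric}(c). The stack $X_{T_i,n_i'}$ is dominated by the log blow-up of $\sqrt[n_i']{X}$ defined by $T_i$, because \eqref{eq:unimod} gives $\frac1{n_i'}\bZ^\tau\subseteq\frac1{n_i'}\Lambda_\tau$.

Conversely, let $\cI$ be a coherent ideal on $X_n$, respectively on $\sqrt[n]{X}$. For $j\geq n$, the stack $X_{T_j,n_j}$ maps to $X_n$, and its $j!$-th root stack $X_{T_j,n'_j}$ maps to $\sqrt[n]{X}$. Fix such a $j$ and pull $\cI$ back. On each of finitely many charts, the pullback is generated by finitely many rational affine functions on a simplex of $\Sigma_j$. The difference of any two of these functions is the restriction of some $h_i$. So for large $i$ the generators are totally ordered on each simplex of $\Sigma_i$ where they are defined. Then $\cI$ becomes locally principal on the $i$-th term of the tower, which therefore maps to the blow-up of $\cI$.
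\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(N_i)$ be either $(n_i)$ or $(n_i')$, and put $Z^i=X_{T_i,N_i}$. By \S\ref{sec:toric}(b) and Proposition \ref{prop:cofinal}, we need a levelwise equivalence between the towers $(X_{T,N_i})$ and $(Z^i)$.

Lemma \ref{lem:bary}, applied twice, and Lemma \ref{lem:step} give a compatible family $H$ over $X$ from $T$ to $T_1$, starting at some level $N_*$. For $i\geq1$, Lemma \ref{lem:step} gives a compatible family $G^i$ from $T_i$ to $T_{i+1}$ \emph{over $Z^i$}, starting at $N_{i+1}/N_i$. We index it by levels over $X$, so that
$$
G^i_N\colon\Perf(X_{T_i,N})\to\Perf(X_{T_{i+1},N})
$$
is defined for $N_{i+1}\mid N$. This functor is both $X_N$-linear and $Z^i$-linear.

Discard the finitely many $i$ for which $N_*\nmid N_i$. For the others, and for $N_i\mid N$, set
$$
F^i_N=G^{i-1}_N\circ\dots\circ G^1_N\circ H_N,\qquad
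F_i=F^i_{N_i}\colon\Perf(X_{T,N_i})\to\Perf(Z^i).
$$
Each $F_i$ is an $X_{N_i}$-linear equivalence preserving $\cO$.

Let $r\colon X_{T_i,N_{i+1}}\to Z^i$ be the root map, and $p\colon Z^{i+1}\to Z^i$ the transition map. Since $G^i_{N_{i+1}}$ is $Z^i$-linear and preserves $\cO$, formula \eqref{eq:unit} gives $G^i_{N_{i+1}}\circ r^*\simeq p^*$. Since $F^i$ is a compatible family, we obtain $X_{N_i}$-linear isomorphisms
$$
F_{i+1}\circ\pi^*=G^i_{N_{i+1}}\circ F^i_{N_{i+1}}\circ\pi^*
\simeq G^i_{N_{i+1}}\circ r^*\circ F_i\simeq p^*\circ F_i .
$$
So the $F_i$ form a levelwise equivalence.
\end{proof}

\section{Non-simplicial log structures}\label{sec:converse}

The obstruction is a toric divisor that is not $\bQ$-Cartier. A log blow-up can make a multiple of it Cartier, but extracting roots cannot.

Let $P$ be a sharp fine saturated monoid that is not simplicial, and let $u_1,\dots,u_s$ be the primitive generators of the rays of its dual cone. They are linearly dependent. So there is $\psi\in\bZ^s$ that is not of the form $(m(u_j))_j$ for any $m\in P^\gp\otimes\bQ$.

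Let $U$ be the spectrum of a local ring, with a flat map to $\Spec k[P]$ that sends the closed point into the locus where all $\chi^m$, $m\in P\setminus\{0\}$, vanish. Let $U^0\subseteq U^1\subseteq U$ be the quasi-compact open sets where the log structure has rank $0$ and rank at most $1$. By flatness, $U^0$ is not empty. Let $L_\psi$ be the line bundle on $U^1$ pulled back from the toric divisor $-\sum\psi_jD_j$.

\begin{lemma}\label{lem:noext}
For no $n$ does the pullback of $L_\psi$ to $\sqrt[n]{U^1}$ extend to a line bundle on $\sqrt[n]{U}$.
\end{lemma}

\begin{proof}
The scheme $\widetilde U=U\times_{\Spec k[P]}\Spec k[\frac1nP]$ maps to $\sqrt[n]{U}$. It is finite over $U$, hence semilocal, so line bundles on it are trivial. If $L_\psi$ extended, it would therefore be trivial on the preimage $\widetilde U^1$ of $U^1$.

Let $\iota\colon\widetilde U^1\to\widetilde U$ be the inclusion. By flat base change, $H^0(\iota_*\cO)=\cO_{\widetilde U}$, and $H^0(\iota_*L_\psi)$ is the pullback of the $k[\frac1nP]$-module with monomial basis
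$$
I=\{m\in\tfrac1nP^\gp: m(u_j)\geq\psi_j\text{ for all }j\}.
$$
So this pullback is free of rank one. Its fiber at a closed point has a basis indexed by the minimal elements of $I$. Thus $I=m_0+\frac1nP$ for some $m_0$.

For each $j$, some $m\in I$ has $m(u_j)=\psi_j$. Indeed, take any $m\in P^\gp$ with this value, and add a large multiple of an element of $P$ that vanishes on $u_j$ and on no other ray. Hence $m_0(u_j)=\psi_j$ for all $j$, contrary to the choice of $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Take a chart at a point where $P=\Mb_{X,x}$ is not simplicial. Pulling back along $\Spec k[P]\to\cA_P$ and localizing, we get a scheme $U$ as above, flat over $X$. Let $Y$ be $X_\infty^\val$ or $\irs{X}^\val$, and suppose that $F\colon\Perf(Y)\to\Perf(\irs{X})$ is an $X$-linear equivalence.

After replacing $\psi$ by a positive multiple, it extends to an integral piecewise linear function on the barycentric subdivision. The corresponding log blow-up is an isomorphism over $U^1$. So $L_\psi$ extends to a line bundle $\widetilde L$ on $Y|_U$.

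Put $E=F_U(\cO)$ and $E'=F_U(\widetilde L)$. By naturality and linearity,
$$
E'|_{U^1}\simeq E|_{U^1}\otimes L_\psi .
$$
Both complexes and this isomorphism are defined at some finite level $n$. Over $U^0$ all the stacks involved equal $U^0$, so $F_{U^0}$ is a $\Perf(U^0)$-linear autoequivalence of $\Perf(U^0)$. Hence $E|_{U^0}$ is invertible. Since $\sqrt[n]{U}$ is connected, $E$ has constant rank $\pm1$. Taking determinants, we find that $\det E'\otimes(\det E)^{-1}$ extends $L_\psi^{\pm1}$. This contradicts Lemma \ref{lem:noext}.
\end{proof}

For affine toric varieties, linearity need not be assumed.

\begin{proposition}\label{prop:abstract}
Let $k$ be a field and $X=\Spec k[P]$, with $P$ as above. Then $\Perf(\irs{X})$ is not equivalent, as a triangulated category, to $\Perf(X_\infty^\val)$ or to $\Perf(\irs{X}^\val)$.
\end{proposition}

\begin{proof}
Write $\cR$ for the first category and $\cV$ for either of the others. By \S\ref{sec:cofinal}, $\cV=\varinjlim\Perf(Z^i)$, where the $Z^i$ are smooth integral toric stacks with ring of global functions $k[P]$. So $\cV$ is generated by the line bundles $\cO(f)$. Each of these has endomorphism ring $k[P]$. Each also has a non-zero section, because $\cO(f)\simeq\cO(f+ct)$ for all integers $c$.

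Suppose $F\colon\cR\to\cV$ is an exact equivalence. Multiplication by $g\in k[P]$ on $\cR$ is carried to an endomorphism $\theta$ of the identity functor of $\cV$ that commutes with shifts. Let $g'\in k[P]$ be its value on $\cO$. By naturality with respect to a non-zero section, $\theta=g'$ on every $\cO(f)$. The objects on which $\theta-g'$ is nilpotent form a thick subcategory, which is therefore all of $\cV$. Hence $g$ is nilpotent on an object $E$ if and only if $g'$ is nilpotent on $F(E)$.

Let $X^1\subseteq X$ be the locus of rank at most one, and let its complement $C$ be cut out by $g_1,\dots,g_r$. Let $C'$ be cut out by $g'_1,\dots,g'_r$. Then $F$ identifies the subcategories $\cR_C$ and $\cV_{C'}$ of objects supported on these sets. The Verdier quotient
$$
\cV/\cV_{C'}\simeq\varinjlim_iD^b\big(\Coh(Z^i|_{X\setminus C'})\big)
$$
is idempotent complete. Hence so is $\cR/\cR_C$.

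By the localization theorem \cite[Theorem 2.1]{Ne}, the functor $\cR/\cR_C\to\Perf(\irs{X^1})$ is fully faithful, and every object of the target is a summand of an object in the image. It is therefore essentially surjective. So the line bundle $L_\psi$ on $X^1$ extends to a perfect complex on some $\sqrt[n]{X}$. Its determinant contradicts Lemma \ref{lem:noext}, applied to the local ring of $X$ at the fixed point.
\end{proof}

\section{Log flat families and base change}

\subsection{Restriction to fibers}
Let $S$ be log flat over $k$, with every stalk of $\Mb_S$ equal to $0$ or $\bN$. Its canonical parameter defines a strict flat map $S\to\cA^1=[\bA^1/\bG_m]$. A morphism $X\to S$ is vertical exactly when this parameter pulls back to a parameter $t$ on $X$. In that case $X_n=X\times_S\sqrt[n]{S}$.

A geometric point $\xi$ of $\irs{S}$ gives points $\xi_n$ of the stacks $\sqrt[n]{S}$. The fiber of a pro-stack over $\xi$ is the system of the ordinary fibers of its terms.

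\begin{theorem}\label{thm:fibers}
Let $X\to S$ be vertical and log flat, with $X$ quasi-compact and simplicial. The equivalences of Theorem \ref{thm:main}, for $X'=X$, induce equivalences
$$
\Perf((\irs{X})_\xi)\simeq\Perf((X_\infty^\val)_\xi),\qquad
\Perf((\irs{X})_\xi)\simeq\Perf((\irs{X}^\val)_\xi).
$$
\end{theorem}

\begin{proof}
Locally, $X\to S\times_{\cA^1}\cA_P$ is flat. By base change, for any triangulation $T$ of level $N$, the map $X_{T,N}\to\sqrt[N]{S}\times_{\cA^1}\cA_{T,N}$ is flat. Here $\cA_{T,N}\to\cA^1$ is given by the product of the coordinates, so it is flat too. Thus $X_{T,N}\to\sqrt[N]{S}$ is flat, and its ordinary and derived fibers agree.

Let $U_i$ be the derived fiber of $X_{N_i}\to\sqrt[N_i]{S}$ over $\xi_{N_i}$. Evaluating $F_i$ on $U_i$ gives an equivalence between the categories of perfect complexes on the fibers of $X_{T,N_i}$ and $Z^i$. Evaluate the isomorphism $F_{i+1}\circ\pi^*\simeq\pi^*\circ F_i$ on $U_i$, and restrict along $U_{i+1}\to X_{N_{i+1}}|_{U_i}$. This shows that the equivalences on fibers commute with the transition functors. Now pass to the colimit.
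\end{proof}

\subsection{The role of log flatness}\label{sec:nonflat}

\begin{example}
Let $X=\Spec k[x,y]/(x^2,y^2)$, with the log structure pulled back from $\bA^2$. It is locally free but not log flat. On the log blow-up of $(x,y)$, locally one of $x,y$ divides the other, so $xy=0$ there. Hence $xy$ acts as zero on every object of $\Perf(X_\infty^\val)$ and of $\Perf(\irs{X}^\val)$. It acts non-trivially on the structure sheaf of $\irs{X}$. So neither category is $X$-linearly equivalent to $\Perf(\irs{X})$.
\end{example}

\begin{remark}
This failure disappears when base change is derived. Let $X$ be any quasi-compact simplicial log algebraic stack with a parameter. It has a strict map to the stack of fine saturated log structures with a section of $\Mb$, which is \'etale over Olsson's stack \cite{Ol}. Cover $X$ by finitely many charts, and let $\cX$ be the union of the images in that stack of their targets $\cA_P$. Then $\cX$ is quasi-compact, log flat and simplicial, and it has a parameter. Apply Theorem \ref{thm:main} to $\cX$ and evaluate on $U=X$. We find that the derived base changes to $X$ of $\irs{\cX}$, $\cX_\infty^\val$ and $\irs{\cX}^\val$ have equivalent categories of perfect complexes, with no flatness assumption on $X$.
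\end{remark}

\end{document}
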